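\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\DS}{\mathcal{D}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\LS}{\mathcal{L}}
\newcommand{\OS}{\mathcal{O}}
\newcommand{\RS}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bt}{$\bullet\quad$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Limits of the Every-Framework Principle:\\
Nine Observables and Five Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bell-Kochen-Specker theorem refutes the principle that a quantum property
has the same truth value in every framework containing it. We determine how
small such a refutation can be. Any eight observables on a finite-dimensional
Hilbert space, with any numbers of outcomes, can be given values obeying every
algebraic relation among those which commute. The nine observables of the
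Peres-Mermin square are therefore the fewest possible. Any four frameworks can
be given truth functionals which agree on their common properties. Five can
fail to have them only if they have the commutation pattern of Mermin's
pentagram and the dimension is at least eight, and in dimension eight the
pentagram is the only example.
\end{abstract}

\section{Introduction}
\label{s1}

In the consistent histories approach to quantum theory \cite{gr84}, a
description of a system at one time employs a single {\it framework}, a Boolean
algebra of commuting projectors. Bassi and Ghirardi \cite{bg00} argued that a
realistic reading requires more: a projector belonging to several frameworks
should have the same truth value in all of them. Griffiths \cite{gr00} named
this the {\it every-framework principle} and separated it from the
single-framework rule. He showed that it amounts to a universal truth
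functional, which is excluded in dimension three or more by the theorem of Bell
\cite{bl66} and of Kochen and Specker \cite{ks67}.

That argument applies the principle to all frameworks at once. It does not say
how far one can go beyond a single framework before a contradiction becomes
possible. Upper limits come from two examples of Peres and Mermin
\cite{pe90,me90}: a square with nine observables in six frameworks, and a
pentagram with ten observables in five.

The lower limits known to us concern {\it parity proofs}, in which the
observables have eigenvalues $\pm1$ and each constraint fixes the sign of a
product. Arkhipov \cite{ar12} showed that if each observable lies in exactly
two constraints, such a proof exists precisely when an associated graph is
nonplanar. Within this class nine observables and five constraints are thus
necessary. Holweck and Saniga \cite{hs16} found the square and the pentagram to
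be the smallest proofs in the class whose constraints all have the same size.
The parity constraints of the pentagram determine its operators \cite{km18},
and Hossain \cite{ho26} has recently extended Arkhipov's classification to
state-dependent parity proofs and given a direct argument that the pentagram
needs dimension eight. These results leave room for a smaller proof which uses
observables with many outcomes, constraints other than parity, or a different
pattern of sharing. Other work on minimality counts different things: rays
\cite{xcg20}, bases which share rays \cite{li14}, or the settings and outcomes
of a two-party game \cite{zc26}.

We shall prove that nine observables and five frameworks are necessary with no
assumption about the form of the argument, the numbers of outcomes, or the
(finite) dimension. The results are stated in Sec.~\ref{s2}. A method for
choosing values by means of traces is set up in Sec.~\ref{s3} and applied to
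eight observables in Sec.~\ref{s4}. Frameworks are treated in Sec.~\ref{s5}.
Section~\ref{s6} discusses some consequences and limitations, and
Sec.~\ref{s7} concludes.

\section{Truth Functionals and Valuations}
\label{s2}

Let $\HS$ be a complex Hilbert space of finite dimension $d$. A
{\it decomposition of the identity} is a set of nonzero, mutually orthogonal
projectors with sum $I$. The sums of its subsets form a framework $\BS$, of
which the original projectors are the {\it atoms}. A {\it truth functional} on
$\BS$ is a Boolean homomorphism to $\{0,1\}$. Each one is specified by an atom
$D$, and makes $P$ true if $PD=D$ and false if $PD=0$.

The {\it overlap} of two frameworks $\BS_f$ and $\BS_g$, $f\neq g$, is the
framework $\OS_{fg}=\BS_f\cap\BS_g$. A collection of frameworks {\it admits
the every-framework principle} if one can choose a truth functional on each so
that every two agree on their overlap.

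We identify an {\it observable} $v$ with its spectral decomposition $\DS_v$,
and write $r_v$ for the number of projectors in $\DS_v$. Two observables, or
two frameworks, are {\it compatible} if all their projectors commute. Given a
list of observables, a {\it context} is any subset $K$ of mutually compatible
ones. A {\it valuation} is a choice of one $P_v\in\DS_v$ for each $v$ such that
\begin{equation}
 P_K=\prod_{v\in K}P_v\neq0\qquad\text{for every context }K.
\label{e1}
\end{equation}
Thus the values given to the members of a context are their eigenvalues on some
common eigenvector, and obey every algebraic relation obeyed by the operators.
A Kochen-Specker proof with $n$ observables is a list of $n$ observables
without a valuation.

For two spin-half particles with Pauli operators $\sigma^i_x,\sigma^i_y,
\sigma^i_z$, the Peres-Mermin square is
\begin{equation}
\begin{array}{ccc}
 \sigma_x^1 & \sigma_x^2 & \sigma_x^1\sigma_x^2\\[2pt]
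 \sigma_y^2 & \sigma_y^1 & \sigma_y^1\sigma_y^2\\[2pt]
 \sigma_x^1\sigma_y^2 & \sigma_y^1\sigma_x^2 & \sigma_z^1\sigma_z^2
\end{array}
\label{e2}
\end{equation}
Each row and column is a context with product $I$, except the last column,
whose product is $-I$. No nine signs behave in this way. Hence there is no
valuation, and the six frameworks generated by the rows and columns do not
admit the every-framework principle.

For three particles the pentagram consists of the five frameworks generated by
\begin{equation}
\begin{gathered}
 \{\sigma_x^1,\sigma_y^2,\sigma_y^3\},\quad
 \{\sigma_y^1,\sigma_x^2,\sigma_y^3\},\quad
 \{\sigma_y^1,\sigma_y^2,\sigma_x^3\},\quad
 \{\sigma_x^1,\sigma_x^2,\sigma_x^3\},\\
 \{\sigma_x^1\sigma_y^2\sigma_y^3,\ \sigma_y^1\sigma_x^2\sigma_y^3,\
   \sigma_y^1\sigma_y^2\sigma_x^3,\ \sigma_x^1\sigma_x^2\sigma_x^3\}.
\end{gathered}
\label{e3}
\end{equation}
The last four operators have product $-I$, whereas agreement with the first
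four frameworks would make the product of their values $+1$.

Our results say that neither example can be improved in the respect in which it
is the smaller.

\begin{theorem}
\label{t1}
Any list of at most eight observables on $\HS$ has a valuation. It can be
chosen so that every context $K$ satisfies
\begin{equation}
 \Tr P_K\ \geq\ d\Big/\prod_v r_v,
\label{e4}
\end{equation}
where the product runs over the whole list.
\end{theorem}

\begin{theorem}
\label{t2}
Any four frameworks admit the every-framework principle, and the truth
functional on one of them may be prescribed. If five frameworks do not admit
it, then:

{\rm(a)} two overlaps $\OS_{fg}$ and $\OS_{f'g'}$ are incompatible exactly when
$\{f,g\}$ and $\{f',g'\}$ are disjoint;

{\rm(b)} $d$ is a sum of terms $d_1d_2d_3$ with integers $d_i\geq2$, so that
$d\geq8$, and $d\geq27$ if $d$ is odd;

{\rm(c)} if $d=8$, the five frameworks are unitarily equivalent to those in
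\eqref{e3}.
\end{theorem}

The bound \eqref{e4} is attained when the observables act on separate tensor
factors, each has projectors of equal rank, and $K$ is the whole list.

Theorem~\ref{t1} implies that {\it a collection of frameworks of any size
admits the every-framework principle if each overlap is generated by some
members of one list of eight observables}. For the listed observables lying in
$\BS_f$ form a context $K$, and we may choose an atom of $\BS_f$ below the
nonzero projector $P_K$. Any two of the resulting truth functionals agree on
the generators of their overlap.

\section{Products of Projectors}
\label{s3}

Let $N$ be the graph whose vertices are the observables, two being {\it joined},
or {\it neighbors}, when they are {\it incompatible}. A context is a set of
vertices no two of which are joined.

A {\it word} is an ordered product of projectors, its {\it letters}, taken from
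distinct observables. We call the word $w$ {\it heavy} if
\begin{equation}
 |\Tr w|\ \geq\ d\Big/\prod_{v\text{ in }w} r_v .
\label{e5}
\end{equation}
The empty word $I$ is heavy, and two operations preserve heaviness.

The first is {\it insertion}. Suppose $LR$ is heavy and does not involve the
observable $u$. Since $\Tr(LR)=\sum_{P\in\DS_u}\Tr(LPR)$, the word $LP_uR$ is
heavy for some $P_u\in\DS_u$. In particular, any observables in any order can
be given values which make a heavy word. The second is {\it rearrangement}:
cyclic shifts, and exchanges of consecutive letters from compatible
observables, leave the trace unchanged.

We say that a context $K$ is {\it secured} if the projectors chosen for its
members occur consecutively in some heavy word. That word can be shifted to the
form $P_KR$ with $\|R\|\leq1$, so $\Tr P_K\geq|\Tr(P_KR)|$ and \eqref{e4}
holds. It is therefore enough to secure every context. Each observable must end
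up with just one value, but different observables may be inserted into
different copies of a word.

A {\it block} is a string of consecutive letters from mutually compatible
observables. If a context lies within two blocks which abut in a heavy word,
read cyclically, then it is secured, since its letters can be moved to their
common boundary.

We also need a more general criterion. Place the observables of a heavy word
$w$ on a circle of circumference 1, at positions in $[0,1)$ which do not
decrease along $w$, with neighbors at different positions. The {\it winding
number} of a directed cycle of $N$ among these observables is the total
distance traveled when each step is made in the positive direction around the
circle.

\begin{lemma}
\label{l1}
A context $K$ of observables in $w$ is secured if every directed cycle $C$
among the observables in $w$ has winding number at least $|C\cap K|$.
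\end{lemma}

The combinatorial argument is of a standard type. It uses potentials as in
Minty's coloring theorem \cite{mi62}, and closely related facts occur in the
study of cyclic orders and toric posets \cite{pr86,bt07,dmr16}. We give it in
full.

Write $u\prec v$ if $u$ comes before $v$ in $w$, and let $[\,\cdot\,]$ be 1 or
0 according as the enclosed statement is true or false. Give a step from $u$ to
a neighbor $v$ the cost
\begin{equation}
 c(u,v)=[v\prec u]-[v\in K].
\label{e6}
\end{equation}
The cost of a directed cycle is its winding number minus $|C\cap K|$, and so is
nonnegative. Going along an edge and back costs $1-|K\cap\{u,v\}|\geq0$. Hence
the least cost $h(v)$ of a walk ending at $v$, the empty walk included, is a
well-defined integer, and $h(v)\leq h(u)+c(u,v)$. Applying this in both
directions gives
\begin{equation}
 [v\in K]\ \leq\ h(u)-h(v)\ \leq\ 1-[u\in K]
 \qquad\text{for neighbors }u\prec v.
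\label{e7}
\end{equation}
Let $w_h$ be the word obtained by sorting the letters by increasing $h$, with
ties settled by $\prec$. By \eqref{e7}, each member of $K$ comes before all its
neighbors in $w_h$, so the letters of $K$ can be moved to the front.

It remains to show that $w_h$ is a rearrangement of $w$. We prove this for any
integer function $h$ with $0\leq h(u)-h(v)\leq1$ for neighbors $u\prec v$, by
induction on $\max h-\min h$. If $h$ is constant, $w_h=w$. Otherwise let $Z$ be
the set on which $h$ is largest, and obtain $h'$ by subtracting 1 on $Z$. If
$u\in Z$ and $v\notin Z$ are neighbors, then $u\prec v$ and $h'(u)=h'(v)$.
Thus $h'$ satisfies the same inequalities, and $u$ comes before $v$ in
$w_{h'}$. The letters of $Z$ stand at the end of $w_h$, and shifting them to
the front gives a word which orders every pair of neighbors as $w_{h'}$ does.
Two such words differ only by exchanges of compatible letters. This completes
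the induction and proves the lemma.

Suppose that neighbors are at distance at least $\delta$ on the circle. A cycle
of length $\ell$ then has winding number at least $\lceil\ell\delta\rceil$, and
contains at most $\lfloor\ell/2\rfloor$ members of a context. Comparing these
numbers gives three rules.

\begin{itemize}
\item[(A)] With at most eight observables and $\delta=2/5$, every context is
secured.
\item[(B)] With at most eight observables and $\delta=3/8$, a context is
secured unless it contains alternate vertices of a directed 8-cycle whose steps
all have length $3/8$.
\item[(C)] With at most six observables and $\delta=1/3$, a context is secured
unless it contains alternate vertices of a directed 6-cycle whose steps all
have length $1/3$.
\end{itemize}

Rule (C) applies to a set colored with three colors so that neighbors differ.
We place the colors at $0$, $1/3$ and $2/3$, and a word ordered by color then
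consists of three blocks, some possibly empty.

The next lemma adds one observable to such a word. Its exceptional case involves
the {\it bow tie}, the graph made of two triangles with one common vertex.

\begin{lemma}
\label{l2}
Let $W$ be a three-colored set of at most five observables, and $w$ a heavy
word on $W$ ordered by color. Every context in $W$ is secured. For any further
observable $u$, one can choose $P_u$ so that every context in $W\cup\{u\}$ is
secured, except possibly in the following case:

$(*)$ $W=\{x,s,m,t,y\}$; its edges are those of the bow tie with triangles
$xsm$ and $mty$, and perhaps also $xy$; and the neighbors of $u$ in $W$ are
exactly $x$ and $y$.
\end{lemma}

The first assertion follows from (C), so we need only consider contexts
containing $u$. Let $S$ be the set of members of $W$ compatible with $u$. If
$S$ omits a color, it lies within two abutting blocks. Insert $u$ at their
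boundary. The other letters of any context containing $u$ can then be moved
next to it.

Otherwise $|S|\geq3$, and $u$ has at most two neighbors in $W$. Give $u$ a
color different from theirs and insert it into the corresponding block. By (C)
we are done unless there is a 6-cycle $u,x,s,m,t,y$ along which the color
advances by one at each step, with $u,s,t$ mutually compatible. In that event
the neighbors of $u$ are $x$ and $y$, and the color classes of $W$ are
$\{x,t\}$, $\{s,y\}$ and $\{m\}$. Thus $w$ can be rearranged as
\begin{equation}
 P_xP_tP_sP_yP_m .
\label{e8}
\end{equation}
Apart from the path $x,s,m,t,y$, the only possible edges in $W$ are $xm$, $my$
and $xy$. The maximal contexts containing $u$ are $\{u,s,t\}$ and $\{u,m\}$.

Discard the value just chosen for $u$. If $m$ and $y$ are compatible, rearrange
\eqref{e8} as $P_xP_tP_sP_mP_y$ and insert $u$ between $s$ and $m$. If $m$ and
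$x$ are compatible, rearrange it as $P_yP_xP_mP_tP_s$ and insert $u$ between
$m$ and $t$. Either choice secures both contexts. What remains is the case
$(*)$, and the lemma is proved.

\section{Eight Observables}
\label{s4}

We now prove Theorem~\ref{t1}. By adding copies of the trivial observable
$\{I\}$ we may assume that $N$ has exactly eight vertices. A {\it clique} is a
set of mutually joined vertices. A context contains at most one member of a
clique, so its members can be inserted into separate copies of a word. There
are three cases, according to the size of the largest clique.

\subsection*{A clique of four}

Let $U$ be a clique of four vertices, and $W$ the other four. If $W$ is not a
clique it can be three-colored. Take a heavy word on $W$ ordered by color, and
apply Lemma~\ref{l2} to each $u\in U$ separately. The exception cannot occur,
because $|W|=4$.

Suppose that $W$ is also a clique. The only contexts with more than one member
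are then the pairs $\{u,v\}$ with $u\in U$ and $v\in S_u$, where $S_u$ is the
set of members of $W$ compatible with $u$. Take a heavy word on $W$. If $S_u$
is an arc of its cyclic order, insert $u$ at one end of that arc. It can then
be moved next to any member of $S_u$, which secures these pairs.

Of the subsets of four cyclically ordered points, only the two diagonal pairs
are not arcs. Any of the three splittings of $W$ into two pairs can be made to
supply the diagonals. Hence we are done unless three of the sets, say
$S_{u_1},S_{u_2},S_{u_3}$, are pairs from three different splittings. Such
pairs meet one another, so with $W=\{x,y,z,t\}$ there are two possibilities.
Let $u_4$ be the remaining member of $U$.

If the pairs are $\{x,y\},\{y,z\},\{z,x\}$, start from a heavy word on $x,y,z$.
Every subset of three points is an arc, so each $u_i$ can be inserted, in its
own copy, so as to secure its pairs with $x$, $y$ and $z$. The observable $t$
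is compatible at most with $u_4$, and we insert it next to $u_4$.

If the pairs are $\{t,x\},\{t,y\},\{t,z\}$, in that order, start from a heavy
word $P_tP_{u_4}$ and extend three copies of it to
\begin{equation}
 P_tP_{u_1}P_xP_{u_4},\qquad P_tP_{u_2}P_yP_{u_4},\qquad
 P_tP_{u_3}P_zP_{u_4}.
\label{e9}
\end{equation}
Every compatible pair is cyclically consecutive in one of these.

\subsection*{A triangle, but no clique of four}

Let $U$ be a triangle and $W$ the other five vertices. Then $W$ can be
three-colored. This is clear if it contains two disjoint compatible pairs or a
compatible triple. If it contains neither, all its compatible pairs share a
vertex, and the other four vertices form a clique, contrary to assumption.

Apply Lemma~\ref{l2} to each $u\in U$, using one heavy word on $W$. This secures
every context unless $(*)$ holds for some $u\in U$. We claim that this cannot
happen for every triangle $U$.

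Suppose that it does. The five vertices outside any triangle are then covered
by two triangles, and so contain no compatible triple. Fix $U$ and $u$, and
label $W$ as in $(*)$. If $xy$ were an edge, then $xmy$ would be a triangle
with the compatible triple $u,s,t$ outside it. So the edge $xy$ is never
present, and the five vertices outside any triangle form exactly a bow tie.

Now consider the triangle $xsm$. The vertices outside it are $U\cup\{t,y\}$. In
their bow tie one triangle is $U$, so $t$ and $y$ have the same neighbors in
$U$. But $u$ is joined to $y$ and not to $t$. This contradiction proves the
claim.

\subsection*{No triangle}

Add edges to $N$ until it becomes a maximal triangle-free graph $M$ on the same
eight vertices. Any two vertices not joined in $M$ have a common neighbor in
$M$. Positions which separate neighbors in $M$ also separate neighbors in $N$.
If $M$ is bipartite, use the positions $0$ and $1/2$ and rule (A).

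Otherwise $M$ contains a 5-cycle. Indeed, a shortest odd cycle has no chord,
and if its length were seven or more, two vertices three steps apart on it
would have a common neighbor, giving a 5-cycle. Label the 5-cycle
$c_0,\dots,c_4$, with indices modulo 5, and call the other three vertices
{\it outer}. An outer vertex has at most two neighbors on the cycle, and if it
has two they are $c_{i-1}$ and $c_{i+1}$ for some $i$. It has at least one,
since otherwise it would need a common neighbor with each of the five $c_i$,
and the other two outer vertices can serve for at most four.

Suppose that each outer vertex has two neighbors on the cycle. Give the label
$i$ to $c_i$ and to any outer vertex joined to $c_{i-1}$ and $c_{i+1}$. Since
there are no triangles, the labels of neighbors differ by $\pm1$. Place label
$i$ at $2i/5$ modulo 1 and use (A).

Suppose instead that an outer vertex $x$ is joined to $c_0$ and to no other
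$c_i$. It has a common neighbor $y$ with $c_2$ and a common neighbor $z$ with
$c_3$, and these must be the other two outer vertices. Because there are no
triangles, the only possible neighbor of $y$ besides $x$ and $c_2$ is $c_4$.
Neither $x$ nor $c_2$ is joined to $c_4$, so maximality forces the edge $yc_4$.
In the same way $zc_1$ is an edge. This determines $M$. If we number
\begin{equation}
 c_0,\ c_1,\ c_2,\ y,\ x,\ z,\ c_3,\ c_4
 \qquad\text{as}\qquad 0,1,\dots,7,
\label{e10}
\end{equation}
then $j$ is joined in $M$ exactly to $j\pm1$ and $j+4$ modulo 8.

Place $j$ at $3j/8$ modulo 1. Neighbors are at distance $3/8$ or $1/2$, and the
only steps of length $3/8$ go from $j$ to $j+1$. By (B) we are done unless the
even or the odd vertices form a context of $N$. Shifting the numbers if
necessary, suppose that the even ones do.

The only possible edges of $N$ among the odd vertices are $\{1,5\}$ and
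$\{3,7\}$. If both are absent, $N$ is bipartite and (A) applies. Otherwise we
may assume, after a shift by 2, that 1 and 5 are joined. Take a heavy word
\begin{equation}
 (P_0P_2P_4P_6)\,P_1P_5
\label{e11}
\end{equation}
and insert 3 and 7 between $P_1$ and $P_5$, in the same copy if they are
compatible and in separate copies if they are not. Every context lies within
one of the resulting words, and omits 1 or 5. If it omits 5, it lies in the
even block together with the block formed by $P_1$ and the inserted letters. If
it omits 1, it lies in the even block together with the block formed by the
inserted letters and $P_5$. In each case the two blocks abut cyclically, so the
context is secured. This completes the proof of Theorem~\ref{t1}.

\section{Four and Five Frameworks}
\label{s5}

For Theorem~\ref{t2} we use the following observation: {\it if atoms $D$ and
$D'$ of two frameworks satisfy $DD'\neq0$, their truth functionals agree on the
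overlap}. For if a common projector $P$ were true for one and false for the
other, one atom would lie below $P$ and the other below $I-P$.

Consider four frameworks $\BS_0,\dots,\BS_3$, and prescribe an atom $E$ of
$\BS_0$. Any two of $\OS_{12},\OS_{13},\OS_{23}$ lie in a common framework, so
the three together generate a framework. Choose an atom $C$ of it with
$EC\neq0$, and then atoms $D_f$ of $\BS_f$ with
\begin{equation}
 ED_fC\neq0,\qquad f=1,2,3.
\label{e12}
\end{equation}
By the observation, the functional of $D_f$ agrees with that of $E$ on
$\OS_{0f}$, and with that of $C$ on the other overlaps of $\BS_f$. All four
functionals therefore agree.

Now let $\BS_0,\dots,\BS_4$ be five frameworks, numbered in any order, which do
not admit the every-framework principle. In what follows $\{i,j,k\}=\{1,2,3\}$.
Let $\RS_i$ be the operator algebra generated by $\OS_{i4}$ and $\OS_{jk}$.
Overlaps with a common index commute, so $\RS_1,\RS_2,\RS_3$ commute with one
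another. Decompose $\HS$ into an orthogonal sum of subspaces which are
irreducible under the algebra they generate. On any such subspace $\LS$ each
$\RS_i$ has trivial center, and hence
\begin{equation}
 \LS=\HS_1\otimes\HS_2\otimes\HS_3,
\label{e13}
\end{equation}
where $\RS_i$ acts as the full matrix algebra on $\HS_i$.

We claim that {\it each $\HS_i$ has dimension at least two}. Suppose instead
that $\HS_3$, say, is one-dimensional. We shall choose atoms $X_i$ of
$\OS_{i4}$ and $Y_i$ of $\OS_{jk}$. Let $X_3$ and $Y_3$ be the ones which act
as the identity on $\LS$. Take an atom $E$ of $\BS_0$ and a vector $\psi=E\psi$
whose component $\chi$ in $\LS$ is not zero. Choose $X_1$ and $Y_1$ with
$\langle\chi|X_1Y_1|\chi\rangle\neq0$, and then $X_2$ and $Y_2$ separately, so
that
\begin{equation}
 \langle\chi|X_1X_2Y_1|\chi\rangle\neq0,\qquad
 \langle\chi|X_1Y_2Y_1|\chi\rangle\neq0 .
\label{e14}
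\end{equation}
Then none of $X_1X_2$, $Y_1X_2$, $X_1Y_2$, $Y_1Y_2$ annihilates $\chi$. (This
step is a form of the known fact that two parties with two settings each cannot
exhibit pseudo-telepathy \cite{gms07}.)

It follows that none of the four projectors
\begin{equation}
 Q_i=X_iY_jY_k\in\BS_i,\qquad Q_4=X_1X_2X_3\in\BS_4
\label{e15}
\end{equation}
annihilates $\chi$. As $Q_f\chi$ is the component of $Q_f\psi$ in $\LS$, we
have $Q_fE\neq0$. Choose an atom $D_f$ of $\BS_f$ below $Q_f$ with $D_fE\neq0$.
Its functional agrees with that of $E$ on $\OS_{0f}$. For distinct $f,g\geq1$,
the atoms $D_f$ and $D_g$ lie below the same atom of $\OS_{fg}$, so their
functionals agree as well. The five frameworks would thus admit the principle,
and the claim is proved.

The claim gives (b). It also shows that $\RS_i$ is not commutative, so that
$\OS_{i4}$ and $\OS_{jk}$ are incompatible. Since the numbering was arbitrary,
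this gives (a).

For (c), let $d=8$. Then $\LS=\HS$ and each $\HS_i$ has dimension two. Each of
the six overlaps among $\BS_1,\dots,\BS_4$ has two atoms, which define a basis
of one of the factors. The eight possible projectors $Q_f$ in \eqref{e15} have
rank one, and so are the atoms of $\BS_f$.

Any of the five frameworks can play the part of $\BS_0$. Hence each of the ten
overlaps $\OS_{fg}$ is generated by an observable $A_{fg}$ with eigenvalues
$\pm1$, and for fixed $f$, {\it any three} of the four $A_{fg}$ take all eight
patterns of signs on the eight atoms of $\BS_f$. Regard the fourth sign as a
function of the other three. It must change whenever just one of them changes,
since otherwise two atoms would agree in three places. So it is their product,
up to a fixed sign.

Write $a_i=A_{i4}$ and $b_i=A_{jk}$, regarded as operators on $\HS_i$. We have
shown that $\BS_4$ is generated by $a_1,a_2,a_3$, that $\BS_i$ is generated by
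$a_i,b_j,b_k$, and that $\BS_0$ is generated by $a_1a_2a_3$ and the three
products $a_ib_jb_k$. As $a_1a_2a_3$ commutes with $a_ib_jb_k$,
\begin{equation}
 (a_jb_j)\otimes(a_kb_k)=(b_ja_j)\otimes(b_ka_k).
\label{e16}
\end{equation}
Thus $a_jb_j=\lambda\,b_ja_j$ for a number $\lambda$, and taking determinants
on $\HS_j$ gives $\lambda^2=1$. By (a), $\lambda=-1$. Two anticommuting
Hermitian operators with square $I$ on a two-dimensional space equal $\sigma_x$
and $\sigma_y$ in a suitable orthonormal basis. In these bases the five
frameworks are those in \eqref{e3}, which completes the proof.

\section{Some Related Issues}
\label{s6}

\bt The two theorems use different counts. In Theorem~\ref{t1}, a projector
shared by two incompatible observables links their values only through
contexts in the list, and must be listed as an observable if an argument is to
use it directly. This is the count under which \eqref{e2} has nine observables.
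In Theorem~\ref{t2} all shared projectors, of any rank, are available without
charge. Orthogonality between projectors which lie in no common framework of
the collection is not imposed as a further constraint.

\bt Theorem~\ref{t1} applies to any system of constraints on variables with
finite alphabets. An operator solution assigns a projector, possibly zero, to
each value of each variable. The projectors of one variable sum to $I$, those
within a constraint commute, and their product vanishes for every forbidden
combination of values. A valuation is then an ordinary solution. Hence {\it a
system in at most eight variables which has a finite-dimensional operator
solution has an ordinary solution}. Cleve and Mittal \cite{cm14} showed that a
perfect finite-dimensional entangled strategy for a binary constraint system
game yields such an operator solution. Among these games, therefore, the magic
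square has the fewest variables of any which can be won with certainty using
such a strategy but not classically.

\bt By Theorem~\ref{t2} and the two examples, the least number of frameworks
which refutes the principle is five when $d$ is a multiple of 8, and six when
$d=4$. Condition (b) is necessary but not sufficient, as the case $d=12$ shows.
There the factors in \eqref{e13} would have dimensions $2,2,3$, so exactly two
of the six overlaps among any four frameworks would have atoms whose ranks are
multiples of 4. Summing over the five sets of four gives 10, yet counts each
such overlap three times. Five frameworks are thus too few, while six are
supplied by tensoring \eqref{e2} with a three-dimensional identity.

\bt A valuation is not a model of the probabilities in a given state, and four
observables already suffice to violate a Bell inequality \cite{chsh69}. Nor
does the Greenberger-Horne-Zeilinger argument, which in Mermin's form
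\cite{me90} uses six observables in four frameworks, conflict with our results.
It assumes a particular state, and that state is an atom of the fifth framework
in \eqref{e3}.

\bt The argument for four frameworks holds for finite decompositions of the
identity on any Hilbert space. The proof of Theorem~\ref{t1} holds in any unital
$C^*$-algebra with a tracial state, which takes the place of $\Tr/d$. It does
not cover operator solutions admitting no trace, which are known to exist for
larger systems \cite{ps23}.

\section{Conclusion}
\label{s7}

The every-framework principle fails for the collection of all quantum
frameworks, and we have found the smallest collections for which it can fail.
In finite dimension a refutation requires at least five frameworks, and their
overlaps must involve at least nine observables. Both numbers are attained by
the examples of Peres and Mermin, and neither can be lowered by using larger
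systems, more outcomes, or constraints other than parity.

We have not determined whether nine observables without a valuation must have
the commutation pattern of the square, or whether five frameworks can suffice
in a dimension not divisible by eight.

\end{document}
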